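\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\SF}{\mathrm{SF}}
\newcommand{\EF}{\mathrm{EF}}
\newcommand{\Case}{\mathrm{Case}}
\newcommand{\Push}{\mathrm{Push}}
\newcommand{\Step}{\mathrm{Step}}
\newcommand{\carries}{\rightsquigarrow}

\title{The line complexity of the substitution rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
It is an old problem how many lines are needed to prove a tautology in a Frege
system with the substitution rule. The best known lower bound for tautologies of
size $m$ is $\Omega(m/\log m)$ [Urquhart 1997], while the truth-table method gives
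an exponential upper bound. We close this gap. Every tautology of size $m$ has a
proof with $O(m)$ lines, and for tautologies in $v$ variables the worst case is
$\Theta(m\log(v+1)/\log m)$. The linear bound also holds, and is optimal, for
intuitionistic logic and the modal logics K, K4, S4 and GL, where proofs without
substitution can need exponentially many lines. Behind these bounds is the fact
that $O(k)$ lines can execute $2^k$ steps of any algorithm that searches for a
proof. This determines the number of lines needed for each individual tautology,
up to a constant factor, as a time-bounded Kolmogorov complexity.
\end{abstract}

\section{Introduction}

Formulas are built from variables using a finite stock of connectives which
includes $\top$, $\wedge$ and $\to$. Conjunction associates to the right and binds
more tightly than implication. The \emph{size} $|A|$ of a formula is the number of
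occurrences of variables and connectives in it. Logarithms are to base $2$.

A \emph{substitution} $\sigma$ assigns a formula to each variable. Making all these
replacements in $A$ simultaneously gives a formula $A\sigma$, called an
\emph{instance} of $A$.

\begin{definition}
The \emph{substitution rule} derives $A\sigma$ from $A$. Given a Frege system, an
\emph{$\SF$ proof} is a proof which may use this rule as well as the rules of the
system. For a theorem $A$, we let $\lambda(A)$ be the least number of lines in an
$\SF$ proof of $A$.
\end{definition}

The rule belongs to the oldest formulations of propositional logic, and it can save
a great many lines. The standard example is
doubling~\cite{tseitin-chubaryan,krajicek-speedup}.

\begin{proposition}\label{pro:doubling}
Let $B(p)$ be a formula and let $B^j(p)$ be its $j$-fold iterate. From $p\to B(p)$
we can derive $p\to B^{2^n}(p)$ in $O(n)$ lines.
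\end{proposition}

\begin{proof}
Given $p\to B^j(p)$, substitute $B^j(p)$ for $p$ to get $B^j(p)\to B^{2j}(p)$.
Transitivity of implication gives $p\to B^{2j}(p)$. Do this $n$ times.
\end{proof}

If proofs are measured in symbols, classical $\SF$ is equivalent to extended Frege
($\EF$)~\cite{cook-reckhow,krajicek-pudlak}. The number of lines is less well
understood. Doubling gives an exponential saving over Frege proofs, but only for
formulas which are exponentially long and very regular, and it says nothing obvious
about an arbitrary tautology. The problem of bounding $\lambda(A)$ in terms of $|A|$
goes back at least to Buss's survey~\cite{buss-remarks}.
Urquhart~\cite{urquhart-lines} proved that some tautologies of size $m$ need
$\Omega(m/\log m)$ lines, and later obtained a linear bound for the weaker rule which
replaces one variable at a time~\cite{urquhart-single}. To our knowledge there has
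been neither a superlinear lower bound nor a polynomial upper bound.

The same problem arises outside classical logic. Hrube\v{s}~\cite{hrubes} proved
exponential lower bounds on the number of lines in Frege proofs for intuitionistic
logic and the basic modal logics. Je\v{r}\'abek~\cite{jerabek} showed that hard
formulas of this kind have short $\SF$ proofs, leaving the possibility that other
formulas are hard for $\SF$.

We solve the problem in both settings, by showing that a linear number of lines is
always enough and is sometimes necessary.

Our starting point is an idea of Ko{\l}odziejczyk and Thapen~\cite{kt}. They show
that the dominance rule, designed for symmetry breaking in SAT solving, can be made
to run an algorithm. An auxiliary formula computes the next state, a substitution
feeds that state back as input, and one inference then stands for an exponentially
long computation. With a suitable algorithm this simulates the quantified
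system~$G_1$. We make the substitution rule run an algorithm in the same way, with
doubling to provide the exponentially many repetitions. There is one important
change. In~\cite{kt} the state is a truth assignment, so the proof has to verify that
the algorithm is correct, and this is done through bounded arithmetic. Our state is
kept in the \emph{syntax} of a formula which is a theorem whatever the state may be,
and no verification is needed.

To see how a formula can branch on its input, represent the bits $0$ and $1$ by the
theorems $x_0\wedge x_1\to x_0$ and $x_0\wedge x_1\to x_1$. If $T_0$ and $T_1$ are
provable implications, then so is
\begin{equation}\label{eq:case}
\bigl(T_0\wedge T_1\to(y\to z)\bigr)\wedge y\ \to\ z .
\end{equation}
Making the first conjunct an instance of the bit $c$ identifies $y\to z$ with an
instance of $T_c$. So different copies of the single theorem~(\ref{eq:case}) can act
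as $T_0$ or as $T_1$, according to the data they receive. This device comes from the
proof that ML typability is hard for exponential time, due to
Mairson~\cite{mairson} (the result was obtained independently in~\cite{ktu}); for
the connection between type inference and proofs with substitution
see~\cite{hindley-meredith}. What we add is a register holding an arbitrary formula,
on which the simulated machine performs logical inferences. The machine can then find
an exponentially long Frege proof and replay it in the register.

\medskip

The paper is arranged as follows. Section~\ref{sec:frege} fixes our conventions for
Frege systems and recalls the \emph{skeleton} of a proof, which records the inferences
and omits the formulas. Section~\ref{sec:computing} builds the components of the
simulation. In Sections~\ref{sec:simulation} and~\ref{sec:converse} we prove the two
directions of a characterization of $\lambda$. Fix a universal Turing machine with
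polynomial overhead. Let $\kappa(A)$ be the least $k\ge2$ such that this machine, on
some input of at most $k\log k$ bits, outputs within $2^k$ steps the skeleton of a
Frege proof of $A$. This is a variant of Levin's $Kt$ complexity~\cite{levin}.

\begin{theorem}\label{the:characterization}
In a Frege system given by axiom schemes and modus ponens,
$\lambda(A)=\Theta(\kappa(A))$ for all theorems $A$.
\end{theorem}

In Section~\ref{sec:logics} we deduce our main results. The lower bounds in them
come from a small refinement of Urquhart's counting argument.

\begin{theorem}\label{the:classical}
Fix a Frege system for classical logic. For large $m$ and $1\le v\le m$, the maximum
of $\lambda(A)$ over tautologies with size at most $m$ and at most $v$ variables is
\[
\Theta\!\left(\frac{m\log(v+1)}{\log m}\right).
\]
In particular every tautology $A$ has an $\SF$ proof with $O(|A|)$ lines.
\end{theorem}

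\begin{theorem}\label{the:nonclassical}
In the usual Frege systems for intuitionistic logic, $\mathrm K$, $\mathrm{K4}$,
$\mathrm{S4}$ and $\mathrm{GL}$, the maximum of $\lambda(A)$ over theorems of size at
most $m$ is $\Theta(m)$.
\end{theorem}

Some routine facts about proof search are left to Appendix~\ref{sec:appendix}.

\medskip

The reader may wonder why Theorem~\ref{the:classical} does not imply
$\mathrm{NP}=\mathrm{coNP}$, since the same statement for Frege proofs would. The
formulas in our proofs are exponentially long or worse. In a Frege proof this does
not matter, because the skeleton can be checked in polynomial time. With substitution,
a line may be reused under different instantiations, and the corresponding check takes
exponential time. So we prove nothing new about the number of symbols in $\SF$ proofs,
except that superlinear lower bounds on it cannot be obtained by counting lines.

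It is useful to compare Kraj\'{\i}\v{c}ek's implicit proofs~\cite{krajicek-implicit},
which have recently been used to characterize $G_1$ and the systems above
it~\cite{fgpr,pudlak-thapen}. An implicit proof consists of a short description of
an exponentially long proof, together with a certificate that the description is
correct. Theorem~\ref{the:characterization} says that when we count lines in $\SF$,
we pay for a description and for no certificate.

\section{Frege systems}\label{sec:frege}

\subsection{Rules and lines}

A \emph{Frege system} is a finite set of schematic rules $B_1,\dots,B_r\,/\,B$. Rules
with $r=0$ are \emph{axioms}. A \emph{Frege proof} of $A$ is a sequence of formulas,
ending in $A$, each obtained from earlier ones by an instance of a rule. We require
every system to contain modus ponens and a fixed complete list of axioms for the
$\{\top,\wedge,\to\}$-fragment of intuitionistic logic. A system is \emph{plain} if
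modus ponens is its only rule with premises, and \emph{consistent} if it does not
prove a variable.

Suppose a fixed rule is derivable in a system. Substituting into its derivation, we
see that each instance of the rule takes $O(1)$ lines, however large the formulas in
the instance are. We will use this constantly for intuitionistically valid rules,
calling such a derivation a \emph{basic step}. It also shows that if two systems
derive each other's rules, then their measures $\lambda$ agree up to a constant
factor. As usual, classical Frege systems are sound and implicationally
complete~\cite{cook-reckhow}, so for classical logic we may assume that the system is
plain. The usual intuitionistic system is plain, and the usual modal systems have the
one further rule of \emph{necessitation}, $p\,/\,\Box p$.

\subsection{Skeletons and unification}

A \emph{unifier} of a finite set of equations between formulas is a substitution
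which makes the two sides of each equation identical. If there is a unifier then
there is a \emph{most general} one $\mu$, meaning that every unifier is $\mu$
followed by some substitution~\cite{robinson}. The existence of a unifier can be
decided in polynomial time~\cite{paterson-wegman}.

\begin{definition}
The \emph{skeleton} of a Frege or $\SF$ proof lists, for each line, the name of the
rule used and the positions of the premises. It does not record formulas or
substitutions.
\end{definition}

The following lemma is standard; see for example~\cite{krajicek-speedup}.

\begin{lemma}\label{lem:principal}
If some Frege proof has skeleton $s$, then there is a theorem $P$ such that every
formula with a Frege proof of skeleton $s$ is an instance of $P$. Moreover, given $s$
and $A$, we can decide in polynomial time whether $A$ has a Frege proof with
skeleton~$s$.
\end{lemma}

\begin{proof}
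Take variables $y_1,\dots,y_t$ for the lines. If line $j$ comes from lines
$i_1,\dots,i_r$, take a copy $B_1,\dots,B_r\,/\,B$ of its rule in fresh variables and
write the equations $y_{i_1}=B_1,\dots,y_{i_r}=B_r$ and $y_j=B$. The proofs with
skeleton $s$ are exactly the sequences $y_1\sigma,\dots,y_t\sigma$ where $\sigma$
unifies these equations. So we can take $P:=y_t\mu$ for a most general unifier $\mu$.
For the test, add the equation $y_t=A$, treating the variables of $A$ as constants.
\end{proof}

\section{Computing with theorems}\label{sec:computing}

In this section and the next we work in a plain system, and \emph{derive} means derive
in $\SF$. Proofs are sequences, so a line can be reused freely once it has been
derived.

\subsection{Implications as programs}

We write $P\otimes Q$ for the conjunction of copies of $P$ and $Q$ which have been
renamed to have no variable in common. Like $\wedge$, this associates to the right.
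The instances of $P\otimes Q$ are exactly the formulas $P'\wedge Q'$, where $P'$ is
an instance of $P$ and $Q'$ is an instance of $Q$. We can derive $P\otimes Q$ from
$P$ and $Q$ in $O(1)$ lines.

\begin{definition}\label{def:carries}
An implication $G$ \emph{carries} $P$ to $Q$, written $G:P\carries Q$, if for every
instance $Q'$ of $Q$ there is an instance $P'$ of $P$ such that $P'\to Q'$ is an
instance of $G$.
\end{definition}

We think of $G$ as a program with input $P$ and output $Q$. Notice that the instance
of the input is chosen after the instance of the output. Thus the instances used in a
long computation are determined backwards from its end.

\begin{lemma}\label{lem:apply}
If $G:P\carries Q$, then $Q$ can be derived from $G$ and $P$ in three lines.
\end{lemma}

\begin{proof}
Use the definition with $Q'=Q$. Derive $P'$ and $P'\to Q$ by substitution, and apply
modus ponens.
\end{proof}

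In the next lemma it is essential that the new implication depends only on $G$ and
$H$, and not on $P,Q,R$.

\begin{lemma}\label{lem:compose}
From implications $G$ and $H$ we can derive in $O(1)$ lines an implication $G;H$ such
that for all $P,Q,R$, if $G:P\carries Q$ and $H:Q\carries R$, then
$G;H:P\carries R$.
\end{lemma}

\begin{proof}
Let $G$ be $X\to Y$. Rename $H$ to a formula $Y^*\to Z$ which shares no variable with
$G$. If $Y$ and $Y^*$ have a most general unifier $\mu$, let $G;H$ be $X\mu\to Z\mu$.
This is derived by two substitutions and a basic step. If they have no unifier, let
$G;H$ be $G$.

Suppose $G:P\carries Q$ and $H:Q\carries R$, and let $R'$ be an instance of $R$.
Choose an instance $Q'$ of $Q$ such that $Q'\to R'$ is an instance of $H$, and then
an instance $P'$ of $P$ such that $P'\to Q'$ is an instance of $G$. As the variables
are disjoint, a single substitution $\sigma$ satisfies
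\[
X\sigma=P',\qquad Y\sigma=Q'=Y^*\sigma,\qquad Z\sigma=R'.
\]
Hence $\mu$ exists and $\sigma$ is $\mu$ followed by some $\rho$. So $P'\to R'$ is
$(X\mu\to Z\mu)\rho$.
\end{proof}

\begin{lemma}\label{lem:iterate}
Suppose $G:P_t\carries P_{t+1}$ for all $0\le t<2^n$. Then $P_{2^n}$ can be derived
from $G$ and $P_0$ in $O(n+1)$ lines.
\end{lemma}

\begin{proof}
Let $G_0:=G$ and derive $G_{i+1}:=G_i;G_i$ for each $i<n$. By induction on $i$, we
have $G_i:P_t\carries P_{t+2^i}$ whenever $t+2^i\le2^n$. Now apply
Lemma~\ref{lem:apply} to $G_n$ and $P_0$.
\end{proof}

\subsection{Theorems as data}

Let $\Sigma$ be a fixed finite alphabet. We represent a letter $c\in\Sigma$ by its
\emph{selector}, which is the theorem
\[
S_c\ :=\ \Bigl(\bigwedge_{d\in\Sigma}x_d\Bigr)\to x_c .
\]
A word $w=c_1\dots c_j$ is represented by
$[w]:=S_{c_1}\otimes\dots\otimes S_{c_j}\otimes\top$.

\begin{lemma}\label{lem:case}
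From implications $(T_d)_{d\in\Sigma}$ we can derive in $O(1)$ lines an implication
$\Case_d(T_d)$ such that for all $c\in\Sigma$ and all $P,Q$,
\[
\text{if}\quad T_c:P\carries Q\quad\text{then}\quad
\Case_d(T_d):S_c\otimes P\carries Q .
\]
\end{lemma}

\begin{proof}
Take variables $y,z$ occurring in no $T_d$, and let $\Case_d(T_d)$ be
\[
\Bigl(\bigl(\textstyle\bigwedge_{d\in\Sigma}T_d\bigr)\to(y\to z)\Bigr)\wedge y
\ \to\ z .
\]
This follows from the formulas $T_d$ by a basic step. Suppose $T_c:P\carries Q$ and
let $Q'$ be an instance of $Q$. There are an instance $P'$ of $P$ and a substitution
$\sigma$ with $T_c\sigma=P'\to Q'$. We may also require that $y\sigma=P'$ and
$z\sigma=Q'$. Then $\sigma$ turns $\Case_d(T_d)$ into
\[
\Bigl(\bigl(\textstyle\bigwedge_{d\in\Sigma}T_d\sigma\bigr)\to T_c\sigma\Bigr)
\wedge P'\ \to\ Q' .
\]
The first conjunct is an instance of $S_c$, so the antecedent is an instance of
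$S_c\otimes P$.
\end{proof}

We will also need to write down the input of a computation cheaply. Assume that
$\Sigma$ contains $0$, $1$ and a blank symbol $\#$.

\begin{lemma}\label{lem:input}
Let $k\ge2$ and let $e$ be a binary word of length at most $k\log k$. Then
$[\#^{2^n}]$ and $[e\,\#^{2^n}]$ can be derived in $O(n+k)$ lines.
\end{lemma}

\begin{proof}
For a letter $c$, let $\Push_c$ be the theorem $y\to S_c\wedge y$, where $y$ does not
occur in $S_c$. It carries $[w]$ to $[cw]$ for every word $w$. Starting from $\top$,
Lemma~\ref{lem:iterate} applied to $\Push_\#$ gives $[\#^{2^n}]$.

Let $h:=\lfloor\log k\rfloor$. There are fewer than $2k$ nonempty binary words of
length at most $h$. Treating them in order of length and setting
$\Push_{cu}:=\Push_u;\Push_c$, we derive for each such word $u$ an implication
$\Push_u$ which carries $[w]$ to $[uw]$ for every $w$. This takes $O(k)$ lines in
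total. Since $\log k\le2h$, the word $e$ is a concatenation of at most $2k$ of these
words. We attach them one at a time, from right to left, by Lemma~\ref{lem:apply}.
\end{proof}

\subsection{Proofs as sequences of instructions}

We next put Frege proofs into a form that a machine can replay. The
\emph{instructions} are the following implications. There is one of the last kind for
each axiom $\alpha$, with $w,z$ not occurring in $\alpha$.
\[
\begin{array}{lrcl}
\textsf{idle}    & z &\to& z\\
\textsf{start}   & \top &\to& \top\wedge\top\wedge\top\\
\textsf{finish}  & w\wedge z &\to& w\\
\textsf{forward} & w\wedge l\wedge(x\wedge r) &\to& w\wedge(x\wedge l)\wedge r\\
\textsf{back}    & w\wedge(x\wedge l)\wedge r &\to& w\wedge l\wedge(x\wedge r)\\
\textsf{load}    & w\wedge l\wedge(x\wedge r) &\to& x\wedge l\wedge(x\wedge r)\\
\textsf{store}   & w\wedge l\wedge r &\to& w\wedge l\wedge(w\wedge r)\\
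\textsf{detach}  & x\wedge l\wedge((x\to y)\wedge r) &\to&
                   y\wedge l\wedge((x\to y)\wedge r)\\
\textsf{axiom}_\alpha & w\wedge z &\to& \alpha\wedge z
\end{array}
\]
Each is derivable in $O(1)$ lines, with a constant that does not depend on $\alpha$.
Informally, $w$ is an accumulator and $l,r$ are the two halves of a list of formulas
already proved.

\begin{lemma}\label{lem:instructions}
From the skeleton of a Frege proof of $A$ we can compute in polynomial time a sequence
of names of instructions $I_1,\dots,I_N$ with the following property. There are
formulas $F_0,\dots,F_N$ such that $F_0=\top$, $F_N=A$, and each $F_{j-1}\to F_j$ is
an instance of~$I_j$.
\end{lemma}

\begin{proof}
Let the proof be $A_1,\dots,A_t$ and put $A_0:=\top$. We arrange that after treating
$j$ lines we have reached the formula
\[
A_j\wedge\top\wedge(A_j\wedge\dots\wedge A_1\wedge\top).
\]
For $j=0$ use \textsf{start}. If $A_{j+1}$ is an instance of an axiom $\alpha$, use
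$\textsf{axiom}_\alpha$ and then \textsf{store}. If it comes by modus ponens from
$A_i$ and $A_{i'}=A_i\to A_{j+1}$, use
\[
\textsf{forward}^{\,j-i},\ \textsf{load},\ \textsf{back}^{\,j-i},\
\textsf{forward}^{\,j-i'},\ \textsf{detach},\ \textsf{back}^{\,j-i'},\ \textsf{store},
\]
where exponents denote repetition. After the last line use \textsf{finish}. The
sequence has length $O(t^2)$ and depends only on the skeleton.
\end{proof}

\section{Substitution simulates exponential time}\label{sec:simulation}

We now assemble these components. We will write down one theorem which performs a step
of a machine, and then iterate it using Lemma~\ref{lem:iterate}.

\begin{theorem}\label{the:simulation}
Fix a plain Frege system and a deterministic Turing machine $M$. Let $k\ge2$. Suppose
that on some binary input $e$ of length at most $k\log k$, the machine halts within
$2^k$ steps and outputs the skeleton of a Frege proof of $A$. Then $\lambda(A)=O(k)$.
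The constant depends only on $M$ and on the number of axioms of the system.
\end{theorem}

\begin{proof}
We first replace $M$ by a deterministic machine $D$ with one two-way infinite tape, in
which each transition is labelled by the name of an instruction. The transition
function is total and the head moves left or right at every step. Started on the blank
cell to the left of $e$, the machine $D$ runs $M$ and computes the sequence
$I_1,\dots,I_N$ of Lemma~\ref{lem:instructions}. It then reads through this sequence,
making one transition labelled $I_j$ for each $j$ in turn, and afterwards moves right
forever. All its other transitions are labelled \textsf{idle}. Note that $D$ depends
only on $M$ and the number of axioms.

For some $n=O(k)$, all the instructions have been issued after $2^n$ steps. By
Lemma~\ref{lem:instructions}, repeating a formula at each idle step, we get formulas
$F_0=\top,F_1,\dots,F_{2^n}=A$ such that $F_t\to F_{t+1}$ is an instance of the label
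of the transition made at time $t$. We think of $F_t$ as the content of a register.
The machine never reads it.

\paragraph{Configurations.}
Consider the part of the tape which initially holds $\#^{2^n}\,\#\,e\,\#^{2^n}$, with
the head on the middle $\#$. Suppose that at time $t$ the state is $q$, the scanned
symbol is $a$, and the words to the left and right of the head in this part of the
tape are $u$ and $w$, both read outwards from the head. For $t<2^n$ these words are
nonempty. Using one family of selectors for states and one for tape symbols, define
\[
R_t:=[u]\otimes[w]\otimes F_t
\qquad\text{and}\qquad
C_t:=S_q\otimes S_a\otimes R_t .
\]

\paragraph{Transitions.}
Suppose that in state $q$, reading $a$, the machine writes $a'$ and enters state $q'$,
and that this transition is labelled by the instruction $X\to Y$. Let $T_{q,a}$ be
\begin{align*}
l\wedge(s\wedge r)\wedge X\ &\to\
  S_{q'}\wedge s\wedge(S_{a'}\wedge l)\wedge r\wedge Y
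  &&\text{if the head moves right,}\\
(s\wedge l)\wedge r\wedge X\ &\to\
  S_{q'}\wedge s\wedge l\wedge(S_{a'}\wedge r)\wedge Y
  &&\text{if the head moves left.}
\end{align*}
Here $S_{q'}$, $S_{a'}$ and $X\to Y$ are renamed to have pairwise disjoint variables,
and $l,s,r$ are three further variables. The formula $T_{q,a}$ follows from the
theorems $S_{q'}$, $S_{a'}$ and $X\to Y$ by a basic step.

We claim that if this is the transition made at time $t<2^n$, then
\begin{equation}\label{eq:transition}
T_{q,a}:R_t\carries C_{t+1}.
\end{equation}
We treat a move to the right, the other case being symmetric. Write the word to the
right of the head as $w=bw_1$, where $b$ is a letter. Any instance of $C_{t+1}$ has the
form
\begin{equation}\label{eq:target}
S_{q'}^*\wedge S_b^*\wedge(S_{a'}^*\wedge U)\wedge W\wedge F_{t+1}\rho,
\end{equation}
where the starred formulas are instances of the corresponding selectors, $U$ and $W$
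are instances of $[u]$ and $[w_1]$, and $\rho$ is a substitution. The formula
$F_t\rho\to F_{t+1}\rho$ is an instance of $X\to Y$. By the disjointness of variables
in $T_{q,a}$, there is therefore a single substitution which sends
\[
l,\ s,\ r,\ S_{q'},\ S_{a'},\ X,\ Y
\quad\text{to}\quad
U,\ S_b^*,\ W,\ S_{q'}^*,\ S_{a'}^*,\ F_t\rho,\ F_{t+1}\rho
\]
respectively. The resulting instance of $T_{q,a}$ has consequent~(\ref{eq:target}).
Its antecedent is $U\wedge(S_b^*\wedge W)\wedge F_t\rho$, which is an instance of
$R_t$. This proves~(\ref{eq:transition}).

Now use Lemma~\ref{lem:case}, first over tape symbols and then over states, to form
\[
\Step:=\Case_q\bigl(\Case_a(T_{q,a})\bigr).
\]
By that lemma and~(\ref{eq:transition}), we have $\Step:C_t\carries C_{t+1}$ for every
$t<2^n$.

\paragraph{The proof of $A$.}
Derive $\Step$, which takes $O(1)$ lines. Derive
\[
C_0=S_{q_0}\otimes S_\#\otimes[\#^{2^n}]\otimes[e\,\#^{2^n}]\otimes\top,
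\]
where $q_0$ is the initial state, in $O(n+k)$ lines by Lemma~\ref{lem:input}. Derive
$C_{2^n}$ in $O(n)$ further lines by Lemma~\ref{lem:iterate}. Its last component is a
renamed copy of $F_{2^n}=A$, so a basic step and a substitution give $A$. The total is
$O(k)$ lines.

Apart from the fixed intuitionistic axioms used in basic steps, the axioms of the
system entered only through the instructions $\textsf{axiom}_\alpha$. Hence the
constant does not depend on their form.
\end{proof}

\section{Exponential time simulates substitution}\label{sec:converse}

The opposite direction is the familiar elimination of the substitution rule. We only
need to observe that it can be done on skeletons.

\begin{lemma}\label{lem:unfold}
Fix any Frege system. Given an $\SF$ skeleton $s$ with $k$ lines, we can compute in
time $2^{O(k)}$ a Frege skeleton $s^*$ such that every formula with an $\SF$ proof of
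skeleton $s$ has a Frege proof of skeleton $s^*$.
\end{lemma}

\begin{proof}
We define a skeleton $s_j^*$ for each line $j$ in turn. If line $j$ comes from line $i$
by substitution, let $s_j^*:=s_i^*$. This works because applying a substitution
throughout a Frege proof gives a Frege proof with the same skeleton. If line $j$ comes
from lines $i_1,\dots,i_r$ by a Frege rule, concatenate
$s_{i_1}^*,\dots,s_{i_r}^*$, renumbering the lines, and add one application of the
rule. The maximum length grows by at most a constant factor at each stage. Put
$s^*:=s_k^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:characterization}]
Theorem~\ref{the:simulation}, applied to the universal machine, gives
$\lambda(A)=O(\kappa(A))$. Conversely, let $k:=\max(\lambda(A),2)$. The skeleton of a
shortest $\SF$ proof of $A$, together with a program for the algorithm of
Lemma~\ref{lem:unfold}, can be written with $O(k\log k)$ bits. From this input the
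universal machine produces the skeleton of a Frege proof of $A$ in time $2^{O(k)}$.
So $\kappa(A)=O(k)$.
\end{proof}

We can also say exactly which systems have a polynomial bound on lines.

\begin{corollary}
In a plain Frege system, $\lambda(A)\le|A|^{O(1)}$ for all theorems $A$ if and only if
some algorithm, given a theorem $A$, finds the skeleton of a Frege proof of $A$ in
time $2^{|A|^{O(1)}}$.
\end{corollary}

\begin{proof}
Given such an algorithm, apply Theorem~\ref{the:simulation} with $e$ a code for $A$.
Conversely, run through all $\SF$ skeletons $s$ within the polynomial bound, compute
$s^*$, and test it against $A$ using Lemma~\ref{lem:principal}.
\end{proof}

\section{Bounds for particular logics}\label{sec:logics}

\subsection{The lower bound}

As in~\cite{urquhart-lines}, we find many theorems no two of which can share a
skeleton. Using more variables gains the factor $\log(v+1)$.

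\begin{proposition}\label{pro:lower}
Fix a consistent Frege system. For large $m$ and $1\le v\le m$, some theorem $A$ with
size at most $m$ and at most $v$ variables has
$\lambda(A)=\Omega(m\log(v+1)/\log m)$.
\end{proposition}

\begin{proof}
Let $u:=\min(v,\lfloor m/8\rfloor)$ and $h:=\lfloor m/4\rfloor$. Let $p_1,\dots,p_u$ be
variables and write $p_0$ for $\top$. For $w\in\{0,\dots,u\}^h$ let $A_w$ be the
theorem
\[
p_0\wedge\dots\wedge p_u\ \to\ p_{w_1}\wedge\dots\wedge p_{w_h},
\]
which has size $2u+2h+1\le m$.

Suppose that $w\ne w'$ but that $A_w$ and $A_{w'}$ have $\SF$ proofs with the same
skeleton. By Lemmas~\ref{lem:unfold} and~\ref{lem:principal} there is a theorem $P$
with $A_w=P\sigma$ and $A_{w'}=P\sigma'$ for some $\sigma,\sigma'$. Take a new variable
$z$ and define an operation $B\sqcap C$ on formulas as follows. If $B$ and $C$ are the
same variable or constant, it returns that symbol. If they have the same principal
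connective, it keeps the connective and acts recursively on corresponding arguments.
Otherwise it returns $z$. By induction on $P$ we have
$P\sigma\sqcap P\sigma'=P\rho$, where $x\rho:=x\sigma\sqcap x\sigma'$ for each
variable $x$. So $A_w\sqcap A_{w'}$ is a theorem. Its antecedent is
$p_0\wedge\dots\wedge p_u$, and $z$ is a conjunct of its consequent. Substituting
$\top$ for $p_1,\dots,p_u$ we can prove $z$, contradicting consistency.

There are $2^{O(k\log k)}$ skeletons with at most $k$ lines. So if
$\lambda(A_w)\le k$ for all $w$, then
\[
k\log k=\Omega(h\log(u+1))=\Omega(m\log(v+1)).
\]
If $k\le m$ this gives the required bound, and if $k>m$ the bound is immediate.
\end{proof}

\subsection{Classical logic}

\begin{proof}[Proof of Theorem~\ref{the:classical}]
The lower bound is Proposition~\ref{pro:lower}. For the upper bound we may assume that
the system is plain and that the variables of $A$ are among $p_1,\dots,p_v$. Then $A$
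has a code $e$ with $O(m\log(v+1))$ bits. Let $M$ carry out the truth-table proof of
the completeness theorem: for each assignment it proves that the corresponding literals
imply $A$, by evaluating the subformulas in turn, and it then eliminates the variables
one by one. This yields the skeleton of a Frege proof of $A$ in time
$2^{O(v+\log m)}$.

Put $b:=m\log(v+1)/\log m$. For large $m$ we have $b\ge m/\log m\ge\sqrt m$, so
$\log m=O(b)$ and $|e|=O(b\log b)$. The function $x/\log(x+1)$ is increasing, so
$v/\log(v+1)\le m/\log m$, that is, $v\le b$. Thus Theorem~\ref{the:simulation} applies
with $k=O(b)$.
\end{proof}

In particular, Urquhart's bound $\Omega(m/\log m)$ is optimal when the number of
variables is bounded.

For Frege proofs, few lines mean few symbols once abbreviations are allowed: the least
size of an $\EF$ proof of $A$ is polynomially related to $|A|$ plus the least number
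of lines in a Frege proof of $A$~\cite{cook-reckhow}. One can ask whether anything
similar holds for $\SF$, or whether the saving in Proposition~\ref{pro:doubling} is
possible only for very long formulas. Both questions turn out to be the lower bound
problem for $\EF$.

\begin{corollary}
For classical logic the following are equivalent.
\begin{enumerate}
\item Every tautology $A$ has an $\SF$ proof with $(\lambda(A)+|A|)^{O(1)}$ symbols.
\item Every tautology $A$ has a Frege proof with $(\lambda(A)+|A|)^{O(1)}$ lines.
\item Every tautology $A$ has an $\EF$ proof with $|A|^{O(1)}$ symbols.
\end{enumerate}
In particular, 1 and 2 are false unless $\mathrm{NP}=\mathrm{coNP}$.
\end{corollary}

\begin{proof}
By Theorem~\ref{the:classical}, the bounds in 1 and 2 are just $|A|^{O(1)}$. Then 1 is
equivalent to 3 because $\SF$ and $\EF$ polynomially simulate each other in
size~\cite{cook-reckhow,krajicek-pudlak}, and 2 is equivalent to 3 by the fact quoted
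above.
\end{proof}

\subsection{Intuitionistic and modal logics}\label{sec:nonclassical}

We need plain systems in which proofs can be found in time $2^{O(m)}$. For a modal
logic $L$ we take the axioms of its usual system to include
$\Box(p\to q)\to(\Box p\to\Box q)$ and, unless $L$ is K, also $\Box p\to\Box\Box p$.
For $L$ one of K4, S4, GL, let $L^+$ be the plain system with the axioms $\alpha$ and
$\Box\alpha$ for each axiom $\alpha$ of $L$. Let $E_m$ be the conjunction of all
formulas $\Box^j\alpha$, where $0\le j\le m$ and $\alpha$ is an axiom of K. Let
$\mathrm K_m$ be the plain system with the axioms of K and the one extra axiom $E_m$.
The next lemma is proved in Appendix~\ref{sec:appendix}.

\begin{lemma}\label{lem:search}
Let $L$ be one of the logics in Theorem~\ref{the:nonclassical}. Given a theorem $A$ of
$L$ of size $m$, we can find in time $2^{O(m)}$ a Frege proof of $A$ in the
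intuitionistic system, in $L^+$ or in $\mathrm K_m$, as appropriate.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{the:nonclassical}]
The lower bound is Proposition~\ref{pro:lower} with $v=m$. For the upper bound, after
renaming variables $A$ has a code with $O(m\log m)$ bits. So Lemma~\ref{lem:search}
and Theorem~\ref{the:simulation} give an $\SF$ proof with $O(m)$ lines in the plain
system. For $\mathrm K_m$ the constant is independent of $m$, because the machine and
the number of axioms are.

It remains to return to the usual modal systems. Using necessitation, we can derive
the extra axioms of $L^+$ in $O(1)$ lines, and $E_m$ in $O(m)$ lines. Any instance of
them is then available by one substitution.
\end{proof}

Our proofs rely on the substitution rule being simultaneous, as it is in the standard
definition~\cite{cook-reckhow}, since Lemma~\ref{lem:iterate} may replace exponentially
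many variables in one line. We do not know whether a polynomial bound holds for the
single-variable rule studied in~\cite{urquhart-single}.

\appendix

\section{Deferred details}\label{sec:appendix}

We prove Lemma~\ref{lem:search} in two stages.

\subsection{How to find proofs (from Section~\ref{sec:nonclassical})}

Each of the five logics has a complete cut-free sequent calculus with the subformula
property, in which the two sides of a sequent may be taken to be
sets~\cite{troelstra-schwichtenberg,fitting,sambin-valentini}. Besides weakening and
the propositional rules, the modal calculi have a rule deriving
$\Box\Gamma\Rightarrow\Box B$, whose premise is
\begin{align*}
\Gamma&\Rightarrow B\ \text{ for K,} &
\Gamma,\Box\Gamma&\Rightarrow B\ \text{ for K4,}\\
\Box\Gamma&\Rightarrow B\ \text{ for S4,} &
\Gamma,\Box\Gamma,\Box B&\Rightarrow B\ \text{ for GL.}
\end{align*}
The calculus for S4 also derives $\Box B,\Gamma\Rightarrow\Delta$ from
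$B,\Gamma\Rightarrow\Delta$.

There are at most $4^m$ sequents made of subformulas of $A$. By closing the initial
sequents under the rules, within this set, we find in time $2^{O(m)}$ a derivation of
${}\Rightarrow A$ in which each sequent is listed once. Read
$\Gamma\Rightarrow\Delta$ as $\bigwedge\Gamma\to\bigvee\Delta$. Each inference then
translates, in time polynomial in $m$, into a derivation in the usual Frege system.
This finishes the intuitionistic case.

Necessitation is needed only for the rule deriving $\Box\Gamma\Rightarrow\Box B$, and
once is enough: we write the premise as an iterated implication, apply necessitation,
and distribute the box. Define the \emph{depth} of a line in a Frege proof to be the
largest number of necessitations on a path from an axiom to that line. In the calculus
for K, the modal rule increases the maximum nesting of boxes in a sequent, and no rule
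decreases it. So for K every line of our proof has depth at most $m$.

\subsection{How to remove necessitation (from Section~\ref{sec:nonclassical})}

\paragraph{K4, S4 and GL.}
For each line $B$ we derive both $B$ and $\Box B$ in $L^+$. If $B$ is an instance of an
axiom of $L$, both are instances of axioms of $L^+$. If $B$ comes from $C$ and
$C\to B$, we use modus ponens and $\Box(C\to B)\to(\Box C\to\Box B)$. If $B=\Box C$
comes by necessitation, we already have $\Box C$, and we get $\Box\Box C$ from
$\Box C\to\Box\Box C$. The overhead is linear.

\paragraph{K.}
For each line $B$ of depth $i$ we derive $\Box^jB$ in $\mathrm K_m$, for all
$j\le m-i$. If $B$ is an instance of an axiom, then $\Box^jB$ is a conjunct of an
instance of $E_m$. If $B$ comes by necessitation, the required formulas have already
been derived for its premise.

For modus ponens we must pass from $\Box^j(C\to B)$ and $\Box^jC$ to $\Box^jB$. When
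$j>0$, this reduces to two inferences of the same kind with $j-1$ in place of $j$,
starting from
\[
\Box^{j-1}\bigl(\Box(C\to B)\to(\Box C\to\Box B)\bigr),
\]
which is again a conjunct of an instance of $E_m$. So it takes $2^{O(m)}$ lines, and
the whole transformation takes time $2^{O(m)}$. Taking $j=0$ at the last line gives a
proof of $A$ in $\mathrm K_m$, which establishes Lemma~\ref{lem:search}.

\end{document}
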